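\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Arg}{\operatorname{Arg}}

\begin{document}

\title{The Nevanlinna parametrization for the associated $q$-Askey scheme
in the indeterminate case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent \v{S}tampach and \v{S}\v{t}ov\'\i\v{c}ek found the Nevanlinna
parametrization for the $q$-Lommel polynomials. We extend their theorem to a
six-parameter class which contains the associated continuous dual
$q^{-1}$-Hahn polynomials and all their limit cases. The indeterminate members
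of the class are identified, and the four Nevanlinna functions are given for
each of them by explicit series. We also determine the asymptotics of the mass
points and weights of all N-extremal measures. This second result needs only
the convergence of two ratios of recurrence coefficients. For the $q$-Lommel
polynomials it is refined to a formula whose error decays faster than any
power, in the whole indeterminate range.
\end{abstract}

\noindent\emph{Keywords}: $q$-Askey scheme, associated polynomials,
$q$-Lommel polynomials, Nevanlinna parametrization, N-extremal measure

\smallskip\noindent\emph{2020 Mathematics Subject Classification}:
33D45, 42C05, 44A60, 47B36

\section{Introduction}

The $q$-Lommel polynomials attached to the Hahn-Exton $q$-Bessel function are
generated by the recurrence
\begin{equation}
u_{n+1}=\big(x-(a+1)q^{-n}\big)u_n-aq^{-2n+1}u_{n-1}.\label{eq:lommel}
\end{equation}
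Their Hamburger moment problem is indeterminate exactly when $q<a<q^{-1}$
\cite{Koelink}. In this range \v{S}tampach and \v{S}\v{t}ov\'\i\v{c}ek
expressed the Nevanlinna functions through ${}_1\phi_1$ series
\cite[Theorem~3]{SS}. For $q<a<1$ they also found the asymptotics of the
N-extremal measures \cite[Proposition~11]{SS}.

Recurrence (\ref{eq:lommel}) belongs to a much larger picture. The
indeterminate moment problems of the $q$-Askey scheme, classified by
Christiansen \cite{ChrThesis}, descend from the continuous dual $q^{-1}$-Hahn
polynomials. Replacing $n$ by $n+\gamma$ in the recurrence coefficients gives
the associated families, and (\ref{eq:lommel}) arises from the associated
Al-Salam--Carlitz II polynomials as $\gamma\to\infty$.

The Nevanlinna functions have been computed one family at a time. They are
known for the Al-Salam--Chihara polynomials with base greater than one
\cite{AskeyIsmail,ChiharaIsmail}, and for the Al-Salam--Carlitz II
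\cite{BergValent}, $q^{-1}$-Hermite \cite{IsmailMasson}, $q$-Laguerre
\cite{IsmailRahman} and Stieltjes--Wigert \cite{ChrSW} polynomials. For the
$q$-Meixner branch and further cases see \cite{ChrThesis,GK}, and for the
symmetric relative of (\ref{eq:lommel}) see \cite{ChenIsmail,Stampach}. For
the continuous dual $q^{-1}$-Hahn polynomials, particular measures of
orthogonality were constructed in \cite{KoelinkStokman,JK,IZZ}. We have not
found the Nevanlinna functions of this family in the literature, nor those of
the associated families with a general $\gamma$.

The main goal of this paper is to settle all these cases together.
Theorem~\ref{thm:main} gives the Nevanlinna functions for every indeterminate
member of a class that is closed under association and under limits. The
method, a generating function followed by Darboux's argument, is that of
\cite{AskeyIsmail,ChenIsmail,SS}. The form of the double series that we need
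was suggested by Rahman's representation of the associated Askey--Wilson
polynomials \cite{Rahman}. Solutions of the associated continuous dual
$q$-Hahn recurrence with base less than one were studied in \cite{GIM}.

The mass points of an N-extremal measure are zeros of a transcendental
function, and we do not obtain them in closed form. Their asymptotics,
however, does not depend on explicit solvability. Theorem~\ref{thm:universal}
describes it by two theta functions for Jacobi matrices whose entries are only
asymptotically geometric. The proof uses a limit of Plancherel--Rotach type,
in the spirit of \cite{Ismail05,IsmailLi}. Eigenvalue asymptotics for exactly
geometric entries were considered in \cite{Sheipak}, and the doubly infinite
limit problem with zero diagonal was solved in \cite{IS}. The facts we need
about the general limit problem are proved in the Appendix.

We fix $0<q<1$ and use the $q$-notation of \cite{GR}.

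\section{The Nevanlinna functions for the associated $q$-Askey scheme}

\subsection{The polynomials}

A Jacobi matrix with entries $\alpha_n>0$, $\beta_n\in\mathbb{R}$ has the
eigenvalue equation
\begin{equation}
\alpha_nv_{n+1}+\beta_nv_n+\alpha_{n-1}v_{n-1}=xv_n,\quad n\geq0,
\label{eq:rec}
\end{equation}
where we put $\alpha_{-1}=1$. The polynomials of the first and second kind
are the solutions with $(P_{-1},P_0)=(0,1)$ and $(Q_{-1},Q_0)=(-1,0)$. Their
monic versions are $F_n=\alpha_0\cdots\alpha_{n-1}P_n$ and
$G_n=\alpha_0\cdots\alpha_{n-1}Q_n$.

Let $\cA_q$ be the class of Jacobi matrices of the form
\begin{equation}
\begin{aligned}
\beta_n&=b_0+b_1q^{-n}+(1+q)\,d\,q^{-2n},\\
\alpha_n^2&=c_0+c_1q^{-n}+c_2q^{-2n}+b_1d\,q^{-3n-1}+d^{\,2}q^{-4n-1},
\end{aligned}\label{eq:class}
\end{equation}
with six real parameters. As long as $\alpha_n^2$ stays positive, this form is
preserved by affine changes of $x$, by the shifts $n\mapsto n+\gamma$, and by
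entrywise limits. We single out two normal forms:
\begin{align}
&\alpha_n^2=q^{-2n-1}\prod_{j=1}^2(1-\tau_jq^{n+1}),
&&\beta_n=(s+s^{-1})\,q^{-n},\tag{I}\\
&\alpha_n^2=q^{-4n-1}\prod_{j=1}^4(1-\tau_jq^{n+1}),
&&\beta_n=(1+q)q^{-2n}-q^{1-n}\sum_{j=1}^4\tau_j.\tag{II}
\end{align}
The $\tau_j$ are any complex numbers for which $\alpha_n^2>0$ for all
$n\geq0$. The number $b=s+s^{-1}$ is real, so $s$ is real or $|s|=1$.

\begin{proposition}\label{prop:normal}
After an affine change of $x$, every indeterminate matrix in $\cA_q$ is of
type {\rm(II)}, or of type {\rm(I)} with base $q$ or $q^{1/2}$.
\end{proposition}

\begin{proof}
We may take $b_0=0$. If $d\neq0$, rescale to $d=1$ and factor the polynomial
$q^{4n+1}\alpha_n^2$ in the variable $q^{n+1}$. This gives (II). If $d=0$ and
$c_2\neq0$, then $c_2>0$, and rescaling to $c_2=q^{-1}$ gives (I).

Let $d=c_2=0$. If $b_1\neq0$, then $\alpha_n=o(|\beta_n|)$, and the matrix is
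essentially self-adjoint by the Kato--Rellich theorem. If $b_1=c_1=0$, it is
bounded. Both cases are determinate. If $b_1=0$ and $c_1>0$, we obtain (I)
with base $q^{1/2}$, $s=i$ and $\tau_2=-\tau_1$.
\end{proof}

Comparison with the recurrences in \cite[Chapter~14]{KLS} gives the following
table, up to a linear change of variable.
\begin{center}\small
\begin{tabular}{lcl}
polynomials & type & parameters\\ \hline
continuous dual $q^{-1}$-Hahn & II & $\tau=(\tau_1,\tau_2,1,\tau_4)$\\
$q$-Meixner & II & $\tau=(\tau_1,\tau_2,1,0)$\\
$q$-Laguerre, $q$-Charlier & II & $\tau=(\tau_1,0,1,0)$\\
Stieltjes--Wigert & II & $\tau=(0,0,1,0)$\\
$q^{-1}$-Al-Salam--Chihara & I & $\tau=(1,\tau_2)$\\
Al-Salam--Carlitz II & I & $\tau=(1,0)$, $s>0$\\
discrete $q$-Hermite II & I & $\tau=(1,0)$, $s=i$\\
$q^{-1}$-Hermite & I & $\tau=(1,-1)$, $s=i$, base $q^{1/2}$\\
$q$-Lommel & I & $\tau=(0,0)$, $s=\sqrt a$
\end{tabular}
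\end{center}
Association replaces $\tau$ by $q^\gamma\tau$.

\subsection{The generating function and the Jost solutions}

Consider type (II) first. Write
\[
p(w)=\prod_{j=1}^3(1-\tau_jw)=1-\sigma_1w+\sigma_2w^2-\sigma_3w^3,\qquad
p_n=(q\tau_1,q\tau_2,q\tau_3;q)_n,
\]
and note that $p_n\neq0$. Define
\begin{multline}
\Phi(x;\zeta\,|\,\tau)=\sum_{k=0}^\infty\frac{(-\zeta)^k}{p_k}
\sum_{j=0}^k\frac{q^{j(j+3)/2}(\tau_1,\tau_2,\tau_3;q)_j}{(q;q)_j}\\
\times\prod_{i=j}^{k-1}\big(\tau_4q^{i+1}+xq^{2i}+\sigma_3q^{3i+2}\big),
\label{eq:Phi}
\end{multline}
and put
\[
\Phi_0(x;\zeta)=\Phi(x;\zeta\,|\,\tau),\qquad
\Phi_1(x;\zeta)=-\frac{\zeta}{p(q)}\,\Phi(q^2x;\zeta\,|\,q\tau).
\]

\begin{proposition}\label{prop:gf}
The functions $\Phi_0,\Phi_1$ are entire in $(x,\zeta)$. For $|\zeta|<1$,
\[
\sum_{n=0}^\infty\frac{q^{n(n-1)}F_n(x)}{p_n}(-\zeta)^n
=\frac{\Phi_0(x;\zeta)}{(\zeta;q)_\infty},\qquad
\sum_{n=0}^\infty\frac{q^{n(n-1)}G_n(x)}{p_n}(-\zeta)^n
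=\frac{\Phi_1(x;\zeta)}{(\zeta;q)_\infty}.
\]
\end{proposition}

\begin{proof}
Let $\ell_i=\tau_4q^{i+1}+xq^{2i}+\sigma_3q^{3i+2}$, and let $S_k$ be the
inner sum in (\ref{eq:Phi}). For bounded $x$ we have $|\ell_i|\leq Mq^i$ with
some $M\geq1$. Hence $|S_k|\leq C(k+1)M^kq^{k(k-1)/2}$, and $\Phi$ is entire.

Put $r_n=(-1)^nq^{n(n-1)}F_n(x)/p_n$ and $r_{-1}=0$. Then $r_0=1$ and, for
$n\geq1$,
\[
p(q^n)r_n-\big(1+q-(\sigma_1+\tau_4)q^n-xq^{2n-2}\big)r_{n-1}
+(q-\tau_4q^n)r_{n-2}=0.
\]
So the formal series $R(\zeta)=\sum r_n\zeta^n$ satisfies
\begin{multline*}
(1-\zeta)(1-q\zeta)R(\zeta)-(1-q\zeta)(\sigma_1-q\tau_4\zeta)R(q\zeta)\\
+(\sigma_2+x\zeta)R(q^2\zeta)-\sigma_3R(q^3\zeta)=p(1).
\end{multline*}
Multiply by $(q^2\zeta;q)_\infty$ and set
$f(\zeta)=(\zeta;q)_\infty R(\zeta)=\sum f_k\zeta^k$. This gives
\begin{multline*}
f(\zeta)-(\sigma_1-q\tau_4\zeta)f(q\zeta)+(\sigma_2+x\zeta)f(q^2\zeta)\\
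-\sigma_3(1-q^2\zeta)f(q^3\zeta)=p(1)(q^2\zeta;q)_\infty.
\end{multline*}
By Euler's expansion of the right-hand side, the coefficients obey a
recurrence of the first order,
\[
p(q^k)f_k+\ell_{k-1}f_{k-1}=p(1)\frac{(-1)^kq^{k(k+3)/2}}{(q;q)_k},
\quad k\geq1,\qquad f_0=1.
\]
Its solution is $f_k=(-1)^kS_k/p_k$, because
$(\tau_1,\tau_2,\tau_3;q)_k=p(1)p_{k-1}$. This proves the first formula.

Deleting the first row and column of the matrix (II) replaces $\tau$ by
$q\tau$ and multiplies the matrix by $q^{-2}$. Thus
$G_n(x\,|\,\tau)=q^{2-2n}F_{n-1}(q^2x\,|\,q\tau)$, and the second formula
follows from the first.
\end{proof}

For type (I), put $\pi_n=(q\tau_1,q\tau_2;q)_n>0$. The substitution
$v_n=(-1)^nq^{n/2}\pi_n^{1/2}h_n$ for $n\geq0$, $v_{-1}=-h_{-1}$, turns
(\ref{eq:rec}) into
\begin{equation}
(1-\tau_1q^{n+1})(1-\tau_2q^{n+1})h_{n+1}-(b-xq^n)h_n+h_{n-1}=0,\quad n\geq0.
\label{eq:hrec}
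\end{equation}
For complex $s$ with $0<|s|^2<q^{-1}$ and small $w$, define
\begin{equation}
\Psi_s(x;w)=(\tau_2w;q)_\infty\sum_{k=0}^\infty\frac{w^k}{(q,qs^2;q)_k}
\prod_{j=0}^{k-1}\big(\tau_2-sxq^j+s^2\tau_1q^{2j+1}\big).\label{eq:Psi}
\end{equation}
The sum is a ${}_2\phi_1$ series, confluent if $\tau_2=0$.

\begin{proposition}\label{prop:jost}
The function $\Psi_s$ is holomorphic in $s$ and extends to an entire function
of $(x,w)$. The sequence $h_n=s^{n+1}\Psi_s(x;q^{n+1})$, $n\geq-1$, solves
(\ref{eq:hrec}).
\end{proposition}

\begin{proof}
Call the sum $f(w)$. It converges for $|\tau_2w|<1$, locally uniformly in
$(s,x,w)$. Comparison of coefficients shows that
\[
(1-\tau_2w)f(w)=(1+s^2-sxw)f(qw)-s^2(1-q\tau_1w)f(q^2w).
\]
Multiplying by $(q\tau_2w;q)_\infty$, we get
\[
\Psi_s(x;w)=s(b-xw)\Psi_s(x;qw)
-s^2(1-q\tau_1w)(1-q\tau_2w)\Psi_s(x;q^2w).
\]
This equation continues $\Psi_s$ to all $w$. At $w=q^n$ it is (\ref{eq:hrec}).
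\end{proof}

\subsection{The indeterminate case and the Nevanlinna parametrization}

We recall some standard facts from \cite[Chapters~1--3]{Akhiezer}. The moment
problem is indeterminate if and only if all solutions of (\ref{eq:rec}) are
square summable for one value of $x$, and then for every value. Put
\[
W_n(v,\tilde v)=\alpha_n(v_{n+1}\tilde v_n-v_n\tilde v_{n+1}).
\]
If $v$ solves (\ref{eq:rec}) at $x$ and $\tilde v$ solves it at $y$, then
$W_n-W_{n-1}=(x-y)v_n\tilde v_n$. In the indeterminate case the limit
$W_\infty$ therefore exists, and the Nevanlinna functions are
\begin{equation}
\begin{aligned}
A(z)&=W_\infty(Q(z),Q(0)),&\quad B(z)&=W_\infty(P(z),Q(0)),\\
C(z)&=W_\infty(Q(z),P(0)),&\quad D(z)&=W_\infty(P(z),P(0)).
\end{aligned}\label{eq:ABCD}
\end{equation}
The measures of orthogonality correspond bijectively to the Pick functions
$\varphi$, together with $\varphi=\infty$, through
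\begin{equation}
\int\frac{d\mu_\varphi(y)}{z-y}=\frac{A(z)\varphi(z)-C(z)}{B(z)\varphi(z)-D(z)}.
\label{eq:nev}
\end{equation}
The constants $\varphi=t\in\mathbb{R}\cup\{\infty\}$ give the N-extremal
measures $\mu_t$. For $t=\infty$ we read an expression $X-tY$ as $-Y$. The
zeros of $D-tB$ are real and simple, and they are the mass points of $\mu_t$.
Every real number is a mass point of exactly one $\mu_t$. The weight at $\xi$
is $\rho(\xi)=1/K(\xi,\xi)$, where
\begin{equation}
K(x,y)=\sum_{n=0}^\infty P_n(x)P_n(y)=\frac{W_\infty(P(x),P(y))}{x-y}
=\frac{B(x)D(y)-D(x)B(y)}{x-y}.\label{eq:K}
\end{equation}

\subsection{An explicit form of the Nevanlinna functions}

By Proposition~\ref{prop:normal}, the next theorem covers every indeterminate
matrix in $\cA_q$.

\begin{theorem}\label{thm:main}
A matrix of type {\rm(I)} is indeterminate if and only if $q<|s|^2<q^{-1}$.
A matrix of type {\rm(II)} is always indeterminate. In both cases
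\[
A(z)=N_{11}(z,0),\quad B(z)=-N_{01}(z,0),\quad
C(z)=-N_{10}(z,0),\quad D(z)=N_{00}(z,0).
\]
For type {\rm(I)},
\begin{equation}
N_{ij}(x,y)=\frac{s^{i-j}\Psi_s(x;q^i)\Psi_{1/s}(y;q^j)
-s^{j-i}\Psi_{1/s}(x;q^i)\Psi_s(y;q^j)}
{(s^{-1}-s)(q\tau_1,q\tau_2;q)_\infty},\label{eq:NI}
\end{equation}
and the singularities at $s=\pm1$ are removable. For type {\rm(II)},
\begin{multline}
N_{ij}(x,y)=(-1)^{i+j}\,
\frac{q\,(q\tau_1,q\tau_2,q\tau_3;q)_\infty}{(q,q,q\tau_4;q)_\infty}\\
\times\big(\Phi_i(x;1)\Phi_j(y;q^{-1})-\Phi_i(x;q^{-1})\Phi_j(y;1)\big).
\label{eq:NII}
\end{multline}
\end{theorem}

\begin{proof}
Put $R^{(0)}=P$ and $R^{(1)}=-Q$. In view of (\ref{eq:ABCD}), the formulas
follow once we show that
\begin{equation}
W_\infty\big(R^{(i)}(x),R^{(j)}(y)\big)=N_{ij}(x,y).\label{eq:goal}
\end{equation}

\emph{Type} (I). Let $h_n^\pm(x)=s^{\pm(n+1)}\Psi_{s^{\pm1}}(x;q^{n+1})$.
Whenever it is defined, this solution equals $s^{\pm(n+1)}(1+O(q^n))$. The
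condition in the theorem is symmetric under $s\mapsto1/s$, so we first take
$|s|\leq1$.

If $|s|\leq q^{1/2}$, then $h^+$ gives a nonzero solution $v_n=O(q^n)$ of
(\ref{eq:rec}). Since $\alpha_n=O(q^{-n})$, an independent solution
$\tilde v$ satisfies
$0<|W(v,\tilde v)|\leq C(|\tilde v_n|+|\tilde v_{n+1}|)$. It is not square
summable, so the problem is determinate. If $|s|>q^{1/2}$ and $s\neq\pm1$,
then $h^+$ and $h^-$ give two independent square summable solutions. At
$s=\pm1$ we have $db/ds=0$, and $h^+$, $\partial_sh^+$ give two such
solutions. This proves the criterion.

Now allow any complex $s\neq\pm1$ in the annulus $q<|s|^2<q^{-1}$. In terms
of $h$, the Wronskian is
\[
W_n(h,\tilde h)=\pi_{n+1}(h_n\tilde h_{n+1}-h_{n+1}\tilde h_n).
\]
Hence, for all $x$ and $y$,
\begin{gather*}
W_n(h^+(x),h^-(y))\to\omega:=(s^{-1}-s)\pi_\infty,\\
W_n(h^\pm(x),h^\pm(y))=O(|s|^{\pm2n}q^n)\to0.
\end{gather*}
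In particular, $W_{-1}(h^+(x),h^-(x))=\omega$. The initial data
$(h_{-1},h_0)$ of $P$ and $Q$ are $(0,1)$ and $(1,0)$. Therefore $R^{(i)}(x)$
corresponds to the solution
\[
\omega^{-1}\big(h^+_{i-1}(x)\,h^-(x)-h^-_{i-1}(x)\,h^+(x)\big).
\]
By bilinearity, the left-hand side of (\ref{eq:goal}) equals
\[
\omega^{-1}\big(h^+_{i-1}(x)h^-_{j-1}(y)-h^-_{i-1}(x)h^+_{j-1}(y)\big),
\]
which is (\ref{eq:NI}). The convergence is locally uniform in $s\neq\pm1$,
and $W_n(R^{(i)}(x),R^{(j)}(y))$ is a polynomial in $b$. By the maximum
principle it also converges uniformly near $s=\pm1$.

\emph{Type} (II). Let $v$ be $P(x)$ or $Q(x)$, and let $f(\zeta)$ be
$\Phi_0(x;\zeta)$ or $\Phi_1(x;\zeta)$, respectively. Write $r_n$ for the
Taylor coefficients of $f(\zeta)/(\zeta;q)_\infty$. This function has at most
simple poles, at $\zeta=1,q^{-1},q^{-2},\dots$. Subtracting the first two
principal parts gives
\begin{equation}
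r_n=\frac1{(q;q)_\infty}\Big(f(1)-\frac{q^{n+1}}{1-q}f(q^{-1})\Big)+O(q^{2n}).
\label{eq:darboux}
\end{equation}
By Proposition~\ref{prop:gf},
\[
v_n=\frac{(-1)^nq^{-n(n-1)}p_nr_n}{\alpha_0\cdots\alpha_{n-1}},\qquad
(\alpha_0\cdots\alpha_{n-1})^2=q^{-2n^2+n}p_n\,(q\tau_4;q)_n.
\]
So $v_n=O(q^{n/2})$, and the problem is indeterminate. If
$\tilde v,\tilde f,\tilde r$ is a second such triple, taken at $y$, then
\[
W_n(v,\tilde v)=\frac{q^{-n}p_{n+1}}{(q\tau_4;q)_n}
(r_n\tilde r_{n+1}-r_{n+1}\tilde r_n).
\]
By (\ref{eq:darboux}), the last bracket equals
\[
\frac{q^{n+1}}{(q;q)_\infty^2}
\big(f(1)\tilde f(q^{-1})-f(q^{-1})\tilde f(1)\big)+O(q^{2n}).
\]
Letting $n\to\infty$ proves (\ref{eq:goal}).
\end{proof}

\begin{remark}
If $\tau_1=\tau_2=0$ in type (I), then
$\Psi_s(x;w)={}_1\phi_1(0;qs^2;q,sxw)$. Take $s=\sqrt a$ and pass to the
variable $sx$, which divides $A$ by $s$ and multiplies $D$ by $s$. Then
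(\ref{eq:NI}) becomes \cite[Theorem~3]{SS}. The choice $s=i$ gives the
polynomials of \cite{ChenIsmail,Stampach}, and $|s|=1$ joins the two cases.
For large $\beta_n>0$, the threshold $|s|^2=q$ is the one in Chihara's
criterion \cite[Theorem~2]{Chihara}.
\end{remark}

\subsection{Measures of orthogonality}

\begin{corollary}
For an indeterminate matrix of type {\rm(I)} or {\rm(II)}, the reproducing
kernel is $K(x,y)=N_{00}(x,y)/(x-y)$. The N-extremal measures are exactly
\[
\sum_{\xi:\,N_{00}(\xi,y)=0}\frac{\delta_\xi}{\partial_xN_{00}(x,\xi)|_{x=\xi}},
\qquad y\in\mathbb{R}.
\]
\end{corollary}

\begin{proof}
Combine (\ref{eq:K}) and (\ref{eq:goal}). The function $N_{00}(\cdot,y)$ is a
nonzero multiple of $D-tB$, where $\mu_t$ has a mass point at $y$.
\end{proof}

\begin{remark}
If $\tau_3=1$, only the term $j=0$ survives in (\ref{eq:Phi}). For the
continuous dual $q^{-1}$-Hahn polynomials this gives
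\[
\Phi_0(x;\zeta)={}_2\phi_2(z_1,z_2;q\tau_1,q\tau_2;q,q\tau_4\zeta),\qquad
z_1+z_2=-\frac{x}{q\tau_4},\quad z_1z_2=\frac{q\tau_1\tau_2}{\tau_4}.
\]
Thus all their N-extremal measures are described by one ${}_2\phi_2$ series,
evaluated at $\zeta=1$ and $\zeta=q^{-1}$.
\end{remark}

\section{Asymptotics of the N-extremal measures}

\subsection{Passing to a doubly infinite matrix}

We now leave the class $\cA_q$. Put $\gamma_n=q^{1/2}\alpha_n$ and assume only
that
\begin{equation}
\frac{\alpha_{n-1}}{\alpha_n}\to q,\qquad
\frac{\beta_n}{\gamma_n}\to b=s+s^{-1},\qquad q^{1/2}<|s|\leq1.\label{eq:H}
\end{equation}
Every indeterminate matrix of type (I) satisfies (\ref{eq:H}), after
replacing $s$ by $1/s$ if necessary. Type (II) satisfies it with base $q^2$
and $s=q^{1/2}$. Write
\[
\Lambda_m(x)=\frac{x^m}{\alpha_0\cdots\alpha_{m-1}}
\]
for the leading term of $P_m(x)$. Define
\[
\theta(z)=(z,q/z;q)_\infty,\qquad
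\Theta_s(\lambda)=\frac{\theta(s\lambda)}{(qs^2;q)_\infty},
\]
and
\begin{equation}
\cB=\frac{s\Theta_{1/s}-s^{-1}\Theta_s}{s^{-1}-s},\quad
\cD=\frac{\Theta_s-\Theta_{1/s}}{s^{-1}-s},\quad
\cK=\frac{\Theta_s'\Theta_{1/s}-\Theta_s\Theta_{1/s}'}{s^{-1}-s},
\label{eq:BDK}
\end{equation}
with limits taken at $s=\pm1$.

\begin{lemma}\label{lem:bounds}
Assume (\ref{eq:H}), and let $\Omega\subset\mathbb{C}\setminus\{0\}$ be
compact. There are constants $r<1$ and $C$ such that the following holds for
all large $m$, with $x=\gamma_m\lambda$.
\begin{enumerate}
\item[\rm(a)] If $\lambda\in\Omega\cup\{0\}$, every solution of
(\ref{eq:rec}) satisfies $|v_{m+k}|\leq Cr^k(|v_{m-1}|+|v_m|)$ for $k\geq0$.
\item[\rm(b)] If $\lambda=0$, then $|v_{m-l}|\leq C^{l+1}(|v_{m-1}|+|v_m|)$
for $0\leq l\leq m+1$.
\item[\rm(c)] If $\lambda\in\Omega$ and $0\leq l\leq m$, then
\[
\Big|\frac{P_{m-l}(x)}{\Lambda_{m-l}(x)}-1\Big|\leq Cr^l,\qquad
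\Big|\frac{\Lambda_{m-l}(x)}{\Lambda_m(x)}\Big|\leq C^lr^{l^2/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r$ with $q^{1/2}/|s|<r<1$. Then $r>q$, so
$\alpha_{n-l}\leq Cr^l\alpha_n$ for $0\leq l\leq n$. The transfer matrix
$T_n(x)$ sends $(v_{n-1},v_n)$ to $(v_n,v_{n+1})$, and
\[
T_n(x)=\begin{pmatrix}0&1\\-\alpha_{n-1}/\alpha_n&(x-\beta_n)/\alpha_n
\end{pmatrix},\qquad
T_n(0)\to T=\begin{pmatrix}0&1\\-q&-q^{1/2}b\end{pmatrix}.
\]
The eigenvalues of $T$ are $-q^{1/2}s^{\pm1}$, so $\|T\|<r$ in a suitable
operator norm. Since $x/\alpha_{m+k}=O(r^k)$, there is $k_0$ such that
$\|T_{m+k}(x)\|\leq r$ for $k\geq k_0$ and large $m$. The first $k_0$ factors
are uniformly bounded. This proves (a). Part (b) holds because the matrices
$T_n(0)^{-1}$ are bounded.

For (c), put $E_n=P_n(x)/\Lambda_n(x)$ and $E_{-1}=0$. Then
\[
E_{n+1}-E_n=-(\beta_n/x)E_n-(\alpha_{n-1}/x)^2E_{n-1}.
\]
With $\epsilon_j=|\beta_j/x|+|\alpha_{j-1}/x|^2$, induction gives
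$|E_n-1|\leq\prod_{j<n}(1+\epsilon_j)-1$. Moreover,
$\sum_{j<m-l}\epsilon_j=O(r^l)$. Finally,
$\Lambda_{m-l}/\Lambda_m=\prod_{j=1}^l(\alpha_{m-j}/x)$, and
$|\alpha_{m-j}/x|\leq Cr^j$.
\end{proof}

\begin{theorem}\label{thm:universal}
Under (\ref{eq:H}) the moment problem is indeterminate. Put
$u_n=P_n(0)-tQ_n(0)$ and $x=\gamma_m\lambda$. As $m\to\infty$,
\begin{gather}
\frac{D(x)-tB(x)}{\gamma_m\Lambda_m(x)}
=u_m\cD(\lambda)-q^{1/2}u_{m-1}\cB(\lambda)+o(|u_{m-1}|+|u_m|),
\label{eq:U1}\\
K(x,x)=\Lambda_m(x)^2\big(\cK(\lambda)+o(1)\big),\label{eq:U2}
\end{gather}
uniformly for $t\in\mathbb{R}\cup\{\infty\}$ and for $\lambda$ in compact
subsets of $\mathbb{C}\setminus\{0\}$.
\end{theorem}

\begin{proof}
Indeterminacy follows from Lemma~\ref{lem:bounds}(a) at $\lambda=0$. Summing
the increments of $W_n$ gives
\begin{equation}
D(x)-tB(x)=u_{-1}+x\sum_{n=0}^\infty P_n(x)u_n.\label{eq:series}
\end{equation}
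Take any sequence of data $(m,\lambda,t)$ with $m\to\infty$ and $\lambda$ in
a compact set. It suffices to prove the two formulas along a subsequence.
Divide $u$ and (\ref{eq:series}) by $|u_{m-1}|+|u_m|$. We may assume that
$\lambda$, $u_{m-1}$ and $u_m$ converge. By Lemma~\ref{lem:bounds} and a
diagonal argument, we may also assume that for every $k\in\mathbb{Z}$
\[
\frac{P_{m+k}(x)}{\Lambda_m(x)}\to(-1)^kq^{k/2}h_k,\qquad
u_{m+k}\to(-1)^kq^{k/2}\chi_k.
\]
We keep the letter $\lambda$ for its limit. Dividing (\ref{eq:rec}) by
$\gamma_m$, we find
\begin{equation}
h_{k+1}+h_{k-1}=(b-\lambda q^k)h_k,\qquad \chi_{k+1}+\chi_{k-1}=b\chi_k,
\qquad k\in\mathbb{Z}.\label{eq:limit}
\end{equation}
Since $\Lambda_{m+k}/\Lambda_m\to\lambda^kq^{k^2/2}$,
Lemma~\ref{lem:bounds}(c) shows that
$h_k\sim(-\lambda)^kq^{k(k-1)/2}$ as $k\to-\infty$. The solution $g(\lambda)$
of Lemma~\ref{lem:g} has the same asymptotics. The Wronskian
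$h_kg_{k+1}-h_{k+1}g_k$ is constant and tends to zero at $-\infty$. Hence $h$
and $g$ are proportional, and so equal.

By Lemma~\ref{lem:bounds}, both $P_{m+k}u_{m+k}/\Lambda_m$ and
$P_{m+k}^2/\Lambda_m^2$ are $O(r^{2k})$ for $k\geq0$, and
$O(C^{|k|}r^{k^2/2})$ for $k<0$, with a larger $C$. Parts (b) and (c) also
give $u_{-1}/(\gamma_m\Lambda_m)\to0$. By dominated convergence,
\[
\frac{D(x)-tB(x)}{\gamma_m\Lambda_m(x)}\to
\lambda\sum_{k\in\mathbb{Z}}q^kg_k\chi_k,\qquad
\frac{K(x,x)}{\Lambda_m(x)^2}\to\sum_{k\in\mathbb{Z}}q^kg_k^2.
\]
By Lemma~\ref{lem:g}, these limits are
$\chi_0\cD(\lambda)+\chi_{-1}\cB(\lambda)$ and $\cK(\lambda)$. It remains to
note that $u_m\to\chi_0$ and $-q^{1/2}u_{m-1}\to\chi_{-1}$.
\end{proof}

\subsection{Mass points and weights}

We shall use the Poincar\'e--Perron theorem \cite[Chapter~8]{Elaydi}. If the
eigenvalues of $T$ have different moduli, then for every nonzero solution at
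$x=0$ the ratio $u_m/u_{m-1}$ tends to one of them, and both limits occur.
In particular, if $|s|<q^{1/2}$, some solution grows and the problem is
determinate. So the range in (\ref{eq:H}) omits only the borderline
$|s|=q^{1/2}$, which we have decided only for type (I). Real $s<0$ reduces to
$s>0$ by the reflection $x\mapsto-x$.

\begin{corollary}\label{cor:masses}
Assume (\ref{eq:H}).
\begin{enumerate}
\item[\rm(a)] Let $q^{1/2}<s<1$. All but finitely many mass points of $\mu_t$
form a sequence $\xi_m$, indexed by the large integers. For exactly one $t$ we
have $\xi_m\sim s^{-1}\gamma_m$, and for all other $t$ we have
$\xi_m\sim s\gamma_m$. In both cases
\[
1/\rho(\xi_m)\sim(q;q)_\infty^2\,\Lambda_m(\xi_m)^2.
\]
The same asymptotic formulas hold for $s=1$ if $u_m/u_{m-1}\to-q^{1/2}$.
\item[\rm(b)] Let $s=e^{i\phi}$ with $0<\phi<\pi$. Every $\mu_t$ has
$(1-\phi/\pi)m+o(m)$ mass points in $(0,\gamma_m]$, and $(\phi/\pi)m+o(m)$
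mass points in $[-\gamma_m,0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The solutions with $u_m/u_{m-1}\to-q^{1/2}s$ are the minimal ones, and
they determine one value of $t$. For the other $t$ the limit is
$-q^{1/2}/s$. After division by $q^{1/2}u_{m-1}$, the right-hand side of
(\ref{eq:U1}) tends to
\[
-s\cD-\cB=\Theta_s\qquad\text{or}\qquad -s^{-1}\cD-\cB=\Theta_{1/s},
\]
respectively. These functions have simple zeros on $s^{-1}q^{\mathbb{Z}}$ and
on $sq^{\mathbb{Z}}$, and no others. Apply Hurwitz's theorem on the annulus
$q^{2/3}<|\lambda s^{\pm1}|<q^{-2/3}$. Its dilates by $\gamma_m$ cover a
neighborhood of infinity, which proves the claim about $\xi_m$. Further,
\[
\Theta_s'(1/s)=-\frac{s\,(q;q)_\infty^2}{(qs^2;q)_\infty},\qquad
\Theta_{1/s}(1/s)=(1-s^{-2})(qs^2;q)_\infty.
\]
Hence $\cK(1/s)=(q;q)_\infty^2$. By symmetry $\cK(s)$ has the same value, and
by continuity this persists at $s=1$. Now use (\ref{eq:U2}).

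(b) For real $\lambda\neq0$ we have $\Theta_{1/s}=\overline{\Theta_s}\neq0$.
Let $\vartheta$ be a continuous argument of $\Theta_s$ on each half-line. Then
$\cK=-|\Theta_s|^2\vartheta'/\sin\phi$, so $\vartheta$ is strictly monotone by
Lemma~\ref{lem:g}. The product formula gives
\[
\vartheta(\lambda/q)-\vartheta(\lambda)
=\Arg(1-s\lambda/q)-\Arg(1-q\bar s/\lambda).
\]
This difference is constant on each half-line, since
$\Theta_s(\lambda/q)=-(s\lambda/q)\Theta_s(\lambda)$. Letting
$\lambda\to\pm\infty$ shows that it equals $\phi-\pi$ for $\lambda>0$ and
$\phi$ for $\lambda<0$.

A nontrivial real combination of $\cB$ and $\cD$ vanishes exactly where
$\vartheta$ takes a given value modulo $\pi$. Fix $L\in\mathbb{N}$. By
(\ref{eq:U1}), Hurwitz's theorem and compactness, for large $m$ the number of
mass points in $(\gamma_m,\gamma_{m+L}]$ differs from $L(1-\phi/\pi)$ by at
most one. Sum over consecutive blocks and let $L\to\infty$. The negative
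half-line is treated in the same way.
\end{proof}

For every matrix of type (II), part (a) gives $\xi_m\sim q^{-2m}$ for one
N-extremal measure and $\xi_m\sim q^{1-2m}$ for all the others.

For the $q$-Lommel polynomials the theta functions locate the mass points much
more accurately. The next statement extends the sharp formula
\cite[Proposition~A.3]{SS}, which applies to the zeros of a single
${}_1\phi_1$ function, to every $t$ and every admissible $s$.

\begin{proposition}\label{prop:sharp}
Consider type {\rm(I)} with $\tau_1=\tau_2=0$ and $q^{1/2}<|s|\leq1$, and fix
$t$. Outside a bounded set, the mass points $\xi$ of $\mu_t$ correspond
bijectively to the zeros $\eta$ of $\cD-t\cB$. As $|\eta|\to\infty$,
\[
\xi=\eta-\frac{q+o(1)}{\eta\,\cK(\eta)},\qquad
\rho(\xi)=\frac{1+o(1)}{\cK(\eta)},
\]
and $\cK(\eta)=\exp\big(\ln^2|\eta|/\ln(1/q)+O(\ln|\eta|)\big)$.
\end{proposition}

\begin{proof}
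Here $\gamma_m=q^{-m}$, and the sequence $g(x)$ of Lemma~\ref{lem:g} solves
(\ref{eq:hrec}). Hence
\[
(-1)^nq^{n/2}g_n(x)=g_0(x)P_n(x)+g_{-1}(x)Q_n(x),\qquad n\geq0.
\]
Also $u_n=(-1)^nq^{n/2}\chi_n$, where $\chi$ solves the second equation in
(\ref{eq:limit}) with $(\chi_{-1},\chi_0)=(-t,1)$, or $(-1,0)$ if $t=\infty$.
Take the Wronskian of the displayed identity with $u$. On the left we get
\[
g_n\chi_{n+1}-g_{n+1}\chi_n=x\sum_{k\leq n}q^kg_k\chi_k\to\cD(x)-t\cB(x).
\]
On the right we get $g_0(D-tB)+g_{-1}(C-tA)$ in the limit. By (\ref{eq:nev}),
\begin{equation}
\frac{\cD(x)-t\cB(x)}{D(x)-tB(x)}=g_0(x)+g_{-1}(x)\int\frac{d\mu_t(y)}{x-y}.
\label{eq:exact}
\end{equation}
By Lemma~\ref{lem:g}, $g_0(x)=1+O(1/x)$ and
$g_{-1}(x)=-(q/x)(1+O(1/x))$ as $x\to\infty$.

There is a small $\varepsilon>0$ such that, for every large mass point $\xi$,
the disc $|x-\xi|\leq4\varepsilon|\xi|$ contains no other mass point.
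Otherwise (\ref{eq:U1}) would produce a nontrivial real combination of $\cB$
and $\cD$ with a multiple zero, contrary to Lemma~\ref{lem:g}. Outside the
discs $|x-\xi|<\varepsilon|\xi|$, the right-hand side of (\ref{eq:exact}) is
$1+O(1/x)$. So $\cD-t\cB$ has no large zeros there. By the argument principle
it has exactly one zero $\eta$ in each distant disc. This zero is real, and
$\eta\neq\xi$ because (\ref{eq:exact}) has a pole at $\xi$. Evaluating
(\ref{eq:exact}) at $\eta$ gives
\[
\frac{\rho(\xi)}{\eta-\xi}+O(1/\eta)=-\frac{g_0(\eta)}{g_{-1}(\eta)}
=\frac{\eta}{q}\big(1+O(1/\eta)\big).
\]
Thus $\eta-\xi\sim q\rho(\xi)/\eta$, and in particular
$\eta/\xi=1+O(\xi^{-2})$.

Finally, (\ref{eq:A2}) and (\ref{eq:A4}) give
\[
\cK(q^{-m}\lambda)=\lambda^{2m}q^{-m^2}\cK(\lambda)
=\Lambda_m(q^{-m}\lambda)^2\cK(\lambda).
\]
This yields the stated growth of $\cK$, and it shows that
$x\cK'(x)/\cK(x)=O(\ln|x|)$ for real $x$. Hence $\cK(\eta)\sim\cK(\xi)$. By
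(\ref{eq:U2}), it also shows that $\rho(\xi)\cK(\xi)\to1$.
\end{proof}

\begin{remark}
The case $a=1$ of (\ref{eq:lommel}), that is $s=1$, is not covered by
\cite[Proposition~11]{SS}. Here $\chi_n$ is linear in $n$, so
Corollary~\ref{cor:masses} gives $\xi_m\sim q^{-m}$. For $t\neq-1$ the
equation $\cD=t\cB$ reads
\[
\frac{x\theta'(x)}{\theta(x)}+2L_q=\frac{t}{1+t},\qquad
L_q=\sum_{j=1}^\infty\frac{q^j}{1-q^j}.
\]
At $x=q^{-m}\lambda$ with $\lambda$ near $1$, the first term equals
$m+\lambda/(\lambda-1)+O(\lambda-1)$. Proposition~\ref{prop:sharp} now gives
\[
\xi_m=q^{-m}\Big(1-\frac1{m+2L_q+(1+t)^{-1}}+O(m^{-3})\Big).
\]
So $q^m\xi_m$ converges at the rate $1/m$, whereas for $q<a<1$ the convergence
is exponential \cite{SS}.
\end{remark}

\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{theorem}{0}\renewcommand{\thetheorem}{A.\arabic{theorem}}

\section*{Appendix. The decaying solution of the limit equation}

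Let $b=s+s^{-1}$ be real, with $q^{1/2}<|s|\leq1$. For $\lambda\neq0$ define
$g_k(\lambda)$ by the Laurent expansion
\[
V(\zeta)=\frac{(q;q)_\infty\,\theta(\lambda\zeta)}{(s\zeta,\zeta/s;q)_\infty}
=\sum_{k\in\mathbb{Z}}g_k(\lambda)\zeta^k,\qquad0<|\zeta|<|s|.
\]
For $s=i$ the results below go back, in another normalization, to
\cite[Section~2]{IS}.

\begin{lemma}\label{lem:g}
The sequence $g(\lambda)$ solves the first equation in (\ref{eq:limit}), and
\begin{gather}
g_k(\lambda)=(-\lambda)^kq^{k(k-1)/2}\big(1+O(q^{-k}/\lambda)\big)
\quad\text{for }|q^k\lambda|\geq1,\label{eq:A1}\\
g_{m+k}(q^{-m}\lambda)=(-\lambda)^mq^{-m(m+1)/2}g_k(\lambda).\label{eq:A2}
\end{gather}
If $\chi$ solves the second equation in (\ref{eq:limit}), then
\begin{equation}
\lambda\sum_{k\in\mathbb{Z}}q^kg_k(\lambda)\chi_k
=\chi_0\cD(\lambda)+\chi_{-1}\cB(\lambda).\label{eq:A3}
\end{equation}
Moreover,
\begin{equation}
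\sum_{k\in\mathbb{Z}}q^kg_k(\lambda)g_k(\nu)
=\frac{\cB(\lambda)\cD(\nu)-\cD(\lambda)\cB(\nu)}{\lambda-\nu},\qquad
\sum_{k\in\mathbb{Z}}q^kg_k(\lambda)^2=\cK(\lambda).\label{eq:A4}
\end{equation}
In particular, $\cK>0$ on $\mathbb{R}\setminus\{0\}$, and every nontrivial
real combination of $\cB$ and $\cD$ has only real and simple zeros.
\end{lemma}

\begin{proof}
The identity $\theta(qz)=-\theta(z)/z$ gives (\ref{eq:A2}). It also gives
\[
(1-b\zeta+\zeta^2)V(\zeta)=-\lambda\zeta V(q\zeta),
\]
which is the recurrence. Write $1/(s\zeta,\zeta/s;q)_\infty=\sum e_j\zeta^j$,
so that $e_0=1$ and $|e_j|\leq C^j$. By Jacobi's triple product,
\[
g_k(\lambda)=(-\lambda)^kq^{k(k-1)/2}
\sum_{j=0}^\infty e_jq^{j(j+1)/2}(-q^k\lambda)^{-j}.
\]
This proves (\ref{eq:A1}).

Cauchy's estimates, on a circle with $q^{1/2}<|\zeta|<|s|$ for $k\geq0$ and on
small circles for $k<0$, show that the series in (\ref{eq:A3}) and
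(\ref{eq:A4}) converge locally uniformly in $s$, $\lambda$ and $\nu$, for
fixed $\chi_{-1},\chi_0$. By continuity we may assume $s\neq\pm1$. It is then
enough to check (\ref{eq:A3}) for $\chi_k=s^{\pm(k+1)}$. Since
$|qs^{\pm1}|<|s|$, the left-hand side is
\[
\lambda s^{\pm1}V(qs^{\pm1})=-\Theta_{s^{\pm1}}(\lambda)
=s^{\pm1}\cD(\lambda)+\cB(\lambda).
\]

The poles of $V$ at $\zeta=s^{\pm1}$ give, as $k\to+\infty$,
\[
g_k(\lambda)=\frac{\Theta_s(\lambda)}{1-s^2}\,s^{-k}
+\frac{\Theta_{1/s}(\lambda)}{1-s^{-2}}\,s^k+O\big((q/|s|)^k\big).
\]
By the recurrence and (\ref{eq:A1}),
\[
(\lambda-\nu)\sum_{k\leq n}q^kg_k(\lambda)g_k(\nu)
=g_n(\lambda)g_{n+1}(\nu)-g_{n+1}(\lambda)g_n(\nu).
\]
Since $q<|s|^2$, the right-hand side tends to
\[
\frac{\Theta_s(\lambda)\Theta_{1/s}(\nu)-\Theta_{1/s}(\lambda)\Theta_s(\nu)}
{s^{-1}-s}=\cB(\lambda)\cD(\nu)-\cD(\lambda)\cB(\nu).
\]
This proves the first formula in (\ref{eq:A4}). The limit $\nu\to\lambda$
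gives the second, together with $\cK=\cB'\cD-\cB\cD'$.

The functions $g_k$, $\cB$ and $\cD$ are real on the real axis. So for
$\nu=\bar\lambda$ the left-hand side of (\ref{eq:A4}) is positive. If a
nontrivial real combination of $\cB$ and $\cD$ had a nonreal zero or a
multiple real zero at $\lambda$, the right-hand side would vanish.
\end{proof}

\end{document}
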